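# A Stability Identity for Dirichlet Means, with Applications to Positive Linnik Laws and Skew Bessel Occupation Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of James (2006) that represents positive Linnik variables, and ratios of stable and polynomially tilted stable variables, through Dirichlet mean functionals. The starting point is the defining property of the stable law, $S'_\alpha+\lambda S_\alpha\overset d=(1+\lambda^\alpha)^{1/\alpha}S'_\alpha$. Its logarithm identifies the Thorin measure, and its negative powers identify the Dirichlet means. No density or stable moment is computed, and no inversion formula is used. The explicit formulae for these laws, and the identities for occupation times of randomly skewed Bessel processes and bridges, are then recovered as consequences.

*Keywords and phrases.* Dirichlet process, generalized gamma convolution, Lamperti law, positive Linnik law, stable law.

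## 1. Introduction

This paper concerns Theorem 4.1 of James (2006). That theorem contains the result singled out in James's introduction, that the ratio $X_\alpha$ of two independent positive stable variables is a Dirichlet mean functional, and his later density formulae rest on it. The original proof has two separate parts. The Linnik density is rewritten as a double integral of stable densities, which exhibits a gamma scale mixture. The Thorin measure of the Linnik law is taken from Bondesson (1992, p. 38) and recognized as the law of $X_\alpha$, by way of the Mittag-Leffler function and the density of Lamperti (1958). The later treatment in James (2010, Propositions 2.1 and 2.8) keeps the density calculation. For the second part it verifies the stochastic equation that characterizes a Dirichlet mean, using a factorization of Perman, Pitman and Yor (1992). Here both parts are read off from one identity, in one line each.

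The closest work in method concerns means of two-parameter Poisson–Dirichlet processes. Tsilevich, Vershik and Yor (2000, Theorem 10) compute their Cauchy–Stieltjes transform from the polynomial tilt by a gamma integral, with a logarithmic formula as the limiting case. James, Lijoi and Prünster (2008, Theorem 2.1) compare these two formulae to obtain a Dirichlet mean, and we make the same comparison. Pitman (2018) and Dolera and Favaro (2026) derive the transform from partition structures. Sibisi and Sibisi (2026) reach the Stieltjes transform of $X_\alpha$ through the Mittag-Leffler function. Our device of taking the expected logarithm of a stable sum is borrowed from spin glass theory; see Panchenko (2013, Chapter 2). The statements below are all known. What is offered is their reduction to the definition of stability.

Section 2 collects the definitions and Section 3 proves the theorem in full. Sections 4 and 5 give consequences and are not used in that proof.

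## 2. Gamma variables, stable variables and Dirichlet mean functionals

Write $G_a$ for a gamma variable of shape $a$ and unit scale, and $B_{a,b}$ for a beta variable. Recall that $G_{a+b}B_{a,b}\overset d=G_a$. For $0<\alpha<1$, let $S_\alpha$ and $S'_\alpha$ be independent with Laplace transform $e^{-\lambda^\alpha}$. Distinct variables in a product or ratio are independent unless we say otherwise. For a positive variable $Y$, conditioning gives

$$
\mathbb E[e^{-\lambda G_aY}]=\mathbb E[(1+\lambda Y)^{-a}],\qquad 
\mathbb E[e^{-\lambda S_\alpha Y}]=\mathbb E[e^{-\lambda^\alpha Y^\alpha}].\tag{1}
$$

Let $\tau>0$ and let $H$ be a probability measure on $[0,\infty)$. A gamma process $\Gamma$ with shape $\tau H$ gives independent masses $G_{\tau H(C_j)}$ to disjoint sets $C_j$. Dividing by the total mass $G_\tau$ produces the Dirichlet process $D$ of Ferguson (1973). It is independent of $G_\tau$, since the proportions of independent gamma variables are independent of their sum. The Dirichlet mean functional is $M_\tau(H)=\int x\,D(dx)$. Thus $G_\tau M_\tau(H)=\int x\,\Gamma(dx)$, and for $\lambda>0$

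$$
\mathbb E[e^{-\lambda G_\tau M_\tau(H)}]=\exp\Big(-\tau\int\log(1+\lambda x)\,H(dx)\Big).\tag{2}
$$

Indeed, if $x$ is replaced by a simple function $\sum_j x_j\mathbb I_{C_j}$, both sides equal $\prod_j(1+\lambda x_j)^{-\tau H(C_j)}$, and monotone convergence gives the general case. This is the identity of Cifarelli and Regazzini (1990). A variable with Laplace transform (2) is called GGC$(\tau,H)$. Whenever (2) is the transform of a law on $(0,\infty)$, it follows that $0<M_\tau(H)<\infty$ almost surely.

**Remark 1.** An independent factor $G_a$ or $S_\alpha$ can be cancelled from an identity in law between positive variables; compare Chaumont and Yor (2003, 1.12 and 1.13). For $G_a$, the reason is that $\log G_a$ has characteristic function $\Gamma(a+it)/\Gamma(a)$, which never vanishes. For $S_\alpha$, the second formula in (1) recovers the Laplace transform of $Y^\alpha$ from the law of $S_\alpha Y$.

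**Remark 2.** Markov's inequality, applied to $e^{-S_\alpha/x}$ and to $1-e^{-S_\alpha/x}$, gives

$$
\mathbb P(S_\alpha\le x)\le e^{1-x^{-\alpha}},\qquad \mathbb P(S_\alpha>x)\le 2x^{-\alpha}.
$$

So $\log S_\alpha$ and all negative powers of $S_\alpha$ are integrable. The values of their expectations will not be needed.

## 3. Distributional results for the positive Linnik class

Set

$$
L_{\alpha,\theta}=G_\theta^{1/\alpha}S_\alpha,\qquad X_\alpha=S_\alpha/S'_\alpha .
$$

Let $\varrho_\alpha$ be the law of $X_\alpha$, and put $\varrho^{(\alpha)}_\alpha=\alpha\varrho_\alpha+(1-\alpha)\delta_0$. The polynomially tilted variable $T_{\alpha,\tau}$ is defined by

$$
\mathbb E[f(T_{\alpha,\tau})]=\frac{\mathbb E[S_\alpha^{-\tau}f(S_\alpha)]}{\mathbb E[S_\alpha^{-\tau}]}.
$$

James (2006, Section 4.1) specifies the local time of a generalized Bessel bridge by $\ell_1^{(\alpha,\tau)}\overset d=T_{\alpha,\tau}^{-\alpha}$ and extends it by scaling, so that $\ell^{(\alpha,\tau)}_t\overset d=(t/T_{\alpha,\tau})^\alpha$. We keep this convention. A random time in the subscript is independent of $\ell$.

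**Theorem 3.1** (James 2006, Theorem 4.1). *Let $0<\alpha<1$ and $\theta>0$. Then $L_{\alpha,\theta}$ is GGC$(\alpha\theta,\varrho_\alpha)$, and the following hold.*

*(i) For every $\theta>0$,*

$$
L_{\alpha,\theta}\overset d=G_{\alpha\theta}\frac{S_\alpha}{T_{\alpha,\alpha\theta}}\overset d=G_{\alpha\theta}M_{\alpha\theta}(\varrho_\alpha),
\qquad
\frac{S_\alpha}{T_{\alpha,\alpha\theta}}\overset d=M_{\alpha\theta}(\varrho_\alpha)\overset d=\big[\ell^{(\alpha,\alpha\theta)}_{S_\alpha}\big]^{1/\alpha}.
$$

*(ii) For $\theta=1$,*

$$
L_{\alpha,1}\overset d=G_1X_\alpha\overset d=G_1B_{\alpha,1-\alpha}M_\alpha(\varrho_\alpha),
\qquad
X_\alpha\overset d=B_{\alpha,1-\alpha}M_\alpha(\varrho_\alpha)\overset d=M_1(\varrho_\alpha^{(\alpha)}).
$$

*(iii) For $0<\theta<1$,*

$$
L_{\alpha,\theta}\overset d=B_{\theta,1-\theta}^{1/\alpha}G_1X_\alpha
\overset d=G_1B_{\alpha\theta,1-\alpha\theta}\frac{S_\alpha}{T_{\alpha,\alpha\theta}}
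\overset d=G_{\alpha\theta+1-\alpha}B_{\alpha\theta,1-\alpha}\frac{S_\alpha}{T_{\alpha,\alpha\theta}}.
$$

*(iv) For every $\theta>0$, $G_\theta^{1/\alpha}\overset d=G_{\alpha\theta}/T_{\alpha,\alpha\theta}$. For $\theta=1$, $G_1^{1/\alpha}\overset d=G_\alpha/T_{\alpha,\alpha}\overset d=G_1/S_\alpha$. For $0<\theta<1$,*

$$
G_\theta^{1/\alpha}\overset d=\frac{G_1B_{\theta,1-\theta}^{1/\alpha}}{S_\alpha}
\overset d=\frac{G_{\alpha\theta+1-\alpha}B_{\alpha\theta,1-\alpha}}{T_{\alpha,\alpha\theta}}.
$$

**Proof.** Fix $\lambda>0$, and put $\tau=\alpha\theta$ and $c=(1+\lambda^\alpha)^{1/\alpha}$. Then

$$
S'_\alpha+\lambda S_\alpha\overset d=c\,S'_\alpha,\tag{3}
$$

since both sides have Laplace transform $u\mapsto e^{-(1+\lambda^\alpha)u^\alpha}$. Take the expectation of the logarithm of (3), and then of its power $-\tau$. This gives

$$
\mathbb E[\log(1+\lambda X_\alpha)]=\mathbb E[\log(S'_\alpha+\lambda S_\alpha)]-\mathbb E[\log S'_\alpha]=\log c,\tag{4}
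$$

$$
\mathbb E\Big[\Big(1+\lambda\frac{S_\alpha}{T_{\alpha,\tau}}\Big)^{-\tau}\Big]
=\frac{\mathbb E[(S'_\alpha+\lambda S_\alpha)^{-\tau}]}{\mathbb E[(S'_\alpha)^{-\tau}]}=c^{-\tau}.\tag{5}
$$

By (2) and (4), $G_\tau M_\tau(\varrho_\alpha)$ has Laplace transform $c^{-\tau}$. By (1) and (5), so does $G_\tau S_\alpha/T_{\alpha,\tau}$. So does $L_{\alpha,\theta}$, whose transform is $\mathbb E[e^{-\lambda^\alpha G_\theta}]=(1+\lambda^\alpha)^{-\theta}$. These three variables therefore have the same law, GGC$(\tau,\varrho_\alpha)$. Cancelling $G_\tau$ completes (i), the local time form being the scaling convention at $t=S_\alpha$.

Cancelling $S_\alpha$ instead gives $G_\theta^{1/\alpha}\overset d=G_\tau/T_{\alpha,\tau}$. Also $G_1/S_\alpha\overset d=G_1^{1/\alpha}$, because

$$
\mathbb P(G_1/S_\alpha>x)=\mathbb E[e^{-xS_\alpha}]=e^{-x^\alpha}.
$$

For $\theta<1$, the substitutions $G_\theta\overset d=G_1B_{\theta,1-\theta}$ and $G_\tau\overset d=G_{\tau+1-\alpha}B_{\tau,1-\alpha}$ give the rest of (iv).

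Now multiply (iv) by an independent copy of $S_\alpha$. Together with (i) and $G_\tau\overset d=G_1B_{\tau,1-\tau}$ for $\theta\le1$, this gives (iii) and the first chain in (ii). Finally, (2) and (4) show that $G_1M_1(\varrho^{(\alpha)}_\alpha)$ has Laplace transform $c^{-\alpha}$, which is that of $L_{\alpha,1}$. Cancelling $G_1$ gives the second chain in (ii). ∎

**Remark 3.** Line (4) replaces the determination of the Thorin measure, and line (5) replaces the calculation with stable densities. The identity $G_1/S_\alpha\overset d=G_1^{1/\alpha}$ is classical; see Shanbhag and Sreehari (1977). Its consequence $L_{\alpha,1}\overset d=G_1X_\alpha$ appears in Devroye (1996).

## 4. Density formulae

The formula for $\varrho_\alpha$, which James (2006) quotes from Lamperti (1958), was not needed above. It follows from (4) by the usual passage to boundary values, as does Proposition 4.2 of James (2006). All complex powers and logarithms below are principal. For $x\ge0$ put

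$$
w(x)=1+e^{i\pi\alpha}x^\alpha,\qquad |w(x)|^2=x^{2\alpha}+2x^\alpha\cos(\pi\alpha)+1,
$$

and let $F$ be the distribution function of $X_\alpha$.

**Proposition 4.1.** *For $x>0$,*

$$
F(x)=\frac{\arg w(x)}{\pi\alpha},\qquad 
F'(x)=\frac{\sin(\pi\alpha)}{\pi}\frac{x^{\alpha-1}}{|w(x)|^2},\qquad
\mathbb E[\log|x-X_\alpha|]=\frac{\log|w(x)|}{\alpha}.
$$

**Proof.** Taking $\lambda=1/z$ in (4) gives

$$
\mathbb E[\log(z+X_\alpha)]=\alpha^{-1}\log(1+z^\alpha),\qquad z>0.
$$

Both sides are holomorphic on $\mathbb C\setminus(-\infty,0]$. For the left side this follows from $\mathbb E[\log(1+X_\alpha)]<\infty$. For the right side, $1+z^\alpha$ never meets $(-\infty,0]$. The identity therefore holds throughout this domain.

Put $z=-x+i\epsilon$ and let $\epsilon\downarrow0$. Monotone convergence of the real parts gives the third formula. Bounded convergence of the imaginary parts gives

$$
\pi\,\mathbb P(X_\alpha<x)+\tfrac\pi2\,\mathbb P(X_\alpha=x)=\alpha^{-1}\arg w(x).
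$$

The right side is continuous, so there are no atoms and the first formula holds. The second follows from $(\arg w)'=\operatorname{Im}(w'/w)$. ∎

In the same way, (5) gives the law of the mean functional.

**Theorem 4.1** (James 2006, Theorem 4.2). *Let $\tau=\alpha\theta>0$ and*

$$
\Delta(t)=\frac{\sin(\pi\tau F(t))}{\pi|w(t)|^{\theta}}.
$$

*Then $M_\tau(\varrho_\alpha)$ has distribution function $K(x)=\int_0^x(x-t)^{\tau-1}\Delta(t)\,dt$ and density $\int_0^x(x-t)^{\tau-1}\Delta'(t)\,dt$, where*

$$
\Delta'(t)=\frac{\tau t^{\alpha-1}}{\pi}\,
\frac{\sin(\pi\alpha[1-\theta F(t)])-t^\alpha\sin(\pi\tau F(t))}{|w(t)|^{\theta+2}}.
$$

**Proof.** Write $M=M_\tau(\varrho_\alpha)$ and $g(z)=(1+z^\alpha)^{-\theta}$. By Theorem 3.1(i) and (5), $\mathbb E[(z+M)^{-\tau}]=g(z)$ for $z>0$.

On the slit plane $g$ is holomorphic and bounded, and it is $O(|z|^{-\tau})$ at infinity. It extends continuously to each side of the slit, with value $w(t)^{-\theta}$ just above $-t$ and the conjugate value just below. By Proposition 4.1, $\Delta=-\pi^{-1}\operatorname{Im}(w^{-\theta})$. Cauchy's formula on a keyhole contour therefore gives the absolutely convergent representation

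$$
g(z)=\int_0^\infty\frac{\Delta(t)}{z+t}\,dt .
$$

Since $\tau\int_t^\infty(x-t)^{\tau-1}(z+x)^{-\tau-1}dx=1/(z+t)$, Fubini's theorem yields

$$
\tau\int_0^\infty\frac{K(x)}{(z+x)^{\tau+1}}\,dx=g(z)=\tau\int_0^\infty\frac{\mathbb P(M\le x)}{(z+x)^{\tau+1}}\,dx,\qquad z>0.
$$

The kernel $(z+x)^{-\tau-1}$ is a constant multiple of $\int_0^\infty u^\tau e^{-uz}e^{-ux}du$. Uniqueness of Laplace transforms, used twice, gives $K(x)=\mathbb P(M\le x)$ almost everywhere. As $K$ is continuous, this holds everywhere.

Finally, $\Delta(0)=0$ and

$$
\Delta'(t)=\frac{\tau t^{\alpha-1}}{\pi|w(t)|^2}\operatorname{Im}\big[(e^{i\pi\alpha}+t^\alpha)\,w(t)^{-\theta}\big].
$$

This is the stated expression, and it is integrable near $0$. Inserting $\Delta(t)=\int_0^t\Delta'(s)\,ds$ in $K$ and exchanging the integrals gives the density. ∎

## 5. Occupation laws for skewed and randomly skewed Bessel processes

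Independence of the two stable variables served only to establish (3). The argument therefore extends to dependent pairs.

**Proposition 5.1.** *Let $U\overset d=S_\alpha$ and $V>0$ be possibly dependent, with $U+\lambda V\overset d=c(\lambda)U$ for every $\lambda>0$. For $\tau\ge0$, let $R_\tau$ have the law of $V/U$ under the probability weighted by $U^{-\tau}/\mathbb E[U^{-\tau}]$. Then*

$$
\mathbb E[\log(1+\lambda R_0)]=\log c(\lambda),\qquad \mathbb E[(1+\lambda R_\tau)^{-\tau}]=c(\lambda)^{-\tau}.\tag{6}
$$

*For $\tau>0$, $R_\tau\overset d=M_\tau(H)$, where $H$ is the law of $R_0$.*

**Proof.** Repeat (4) and (5) with $(U,V)$ in place of $(S'_\alpha,S_\alpha)$ to get (6). By (1) and (2), $G_\tau R_\tau\overset d=G_\tau M_\tau(H)$. Cancel $G_\tau$. ∎

Let $\sigma$ be a stable subordinator with $\sigma(1)\overset d=S_\alpha$, and let $0<p<1$. Take $U=\sigma(1)$ and $V=\sigma(p)$. Then $U+\lambda V=(1+\lambda)\sigma(p)+[\sigma(1)-\sigma(p)]$, so the hypothesis holds with

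$$
c(\lambda)^\alpha=1-p+p(1+\lambda)^\alpha.\tag{7}
$$

Write $A^{(\alpha,\tau)}_p$ for the resulting $R_\tau$. For $\tau=0$ and $\tau=\alpha$, it has the law of the time spent positive on $[0,1]$ by the $p$-skew Bessel process and bridge of dimension $2-2\alpha$, respectively. See Barlow, Pitman and Yor (1989). Other values of $\tau$ correspond to the generalized bridges. In this case Proposition 5.1 is the Dirichlet mean identity in Proposition 4.5(i) of James (2006).

For a random $\xi$ in $(0,1)$, let $A^{(\alpha,\tau)}_\xi$ have the law of $A^{(\alpha,\tau)}_p$ given $\xi=p$.

**Proposition 5.2.** *Let $0<\alpha,\beta,p<1$ and $\theta\ge0$. If $\xi\overset d=A_p^{(\beta,\theta)}$, then*

$$
A_\xi^{(\alpha,\alpha\theta)}\overset d=A_p^{(\alpha\beta,\alpha\theta)}.
$$

**Proof.** Put $\mu=(1+\lambda)^\alpha-1$. For $\theta>0$, two applications of (6) and (7) give

$$
\mathbb E\big[(1+\lambda A_\xi^{(\alpha,\alpha\theta)})^{-\alpha\theta}\big]
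=\mathbb E[(1+\mu\xi)^{-\theta}]
=\big(1-p+p(1+\lambda)^{\alpha\beta}\big)^{-\theta/\beta}.
$$

This is also the transform of order $\alpha\theta$ of $A_p^{(\alpha\beta,\alpha\theta)}$, so (1) and Remark 1 give the result. For $\theta=0$, the logarithmic formula gives

$$
\mathbb E\big[\log(1+\lambda A_\xi^{(\alpha,0)})\big]=\frac1\alpha\mathbb E[\log(1+\mu\xi)]
=\frac1{\alpha\beta}\log\big(1-p+p(1+\lambda)^{\alpha\beta}\big).
$$

The right side is $\mathbb E[\log(1+\lambda A_p^{(\alpha\beta,0)})]$. Expanding in $\lambda<1$ shows that these two bounded variables have the same moments, hence the same law. ∎

**Remark 4.** Proposition 5.2 is the equivalence between fixed and random skewing in James (2006, Propositions 5.1 and 5.16). It also reflects the coagulation rule of Pitman (1999). James prints the skewness of $\xi$ as $p^\alpha/(p^\alpha+(1-p)^\alpha)$. Since $\mathbb E[A_p^{(\alpha,\tau)}]=p$ by (6) and (7), the same $p$ must appear on both sides, as it does here.

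## References

Barlow, M., Pitman, J. and Yor, M. (1989). Une extension multidimensionnelle de la loi de l'arc sinus. *Séminaire de Probabilités XXIII*, Lecture Notes in Math. **1372**, 294–314. Springer.

Bondesson, L. (1992). *Generalized Gamma Convolutions and Related Classes of Distributions and Densities.* Lecture Notes in Statistics **76**. Springer.

Chaumont, L. and Yor, M. (2003). *Exercises in Probability.* Cambridge University Press.

Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* **18**, 429–442.

Devroye, L. (1996). Random variate generation in one line of code. *1996 Winter Simulation Conference Proceedings*, 265–272.

Dolera, E. and Favaro, S. (2026). On the mean and variance of the Pitman–Yor process: Cifarelli–Regazzini-type identities and inversion formulas. arXiv:2608.10215.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1**, 209–230.

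James, L. F. (2006). Gamma tilting calculus for GGC and Dirichlet means with applications to Linnik processes and occupation time laws for randomly skewed Bessel processes and bridges. arXiv preprint, October 2006.

James, L. F. (2010). Lamperti-type laws. *Ann. Appl. Probab.* **20**, 1303–1340.

James, L. F., Lijoi, A. and Prünster, I. (2008). Distributions of linear functionals of two parameter Poisson–Dirichlet random measures. *Ann. Appl. Probab.* **18**, 521–551.

Lamperti, J. (1958). An occupation time theorem for a class of stochastic processes. *Trans. Amer. Math. Soc.* **88**, 380–387.

Panchenko, D. (2013). *The Sherrington–Kirkpatrick Model.* Springer.

Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of Poisson point processes and excursions. *Probab. Theory Related Fields* **92**, 21–39.

Pitman, J. (1999). Coalescents with multiple collisions. *Ann. Probab.* **27**, 1870–1902.

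Pitman, J. (2018). Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896.

Shanbhag, D. N. and Sreehari, M. (1977). On certain self-decomposable distributions. *Z. Wahrsch. Verw. Gebiete* **38**, 217–222.

Sibisi, N. K. and Sibisi, S. (2026). Representation-free densities of ratios and powers of stable variables. arXiv:2609.22952.

Tsilevich, N., Vershik, A. and Yor, M. (2000). Distinguished properties of the gamma process and related topics. arXiv:math/0005287.
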